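# Estimating Correlation Clustering Cost in One Pass with Optimal Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the space needed to estimate the correlation clustering cost of an $n$-node graph within a factor $c$ and an additive error $\Delta$. We prove that the subgraph induced by $O\big(\frac{n^2}{\epsilon\Delta}\log\frac1\epsilon\big)$ random nodes suffices for $c=1+\epsilon$, which gives a one-pass algorithm for node-arrival streams. The previous one-pass algorithm with polynomial dependence on $n^2/\Delta$ had a large constant ratio and used $\tilde O((n^2/\Delta)^5)$ space. We show that our bound is optimal up to the factor $\log\frac1\epsilon$. In particular, for every constant $c>1$, the one-pass space complexity is $\Theta(\min\{n,n^2/\Delta\})$ words. The same bound holds for edge-arrival streams up to polylogarithmic factors. Finally, for every $c<4/3$, node-arrival algorithms need $\Omega(\min\{n,n^2/\Delta\})$ bits even with any constant number of passes.

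## 1 Introduction

An instance of correlation clustering consists of $n$ nodes, every two of which are either *similar* or *dissimilar*. A partition of the nodes *mismatches* a pair if it separates two similar nodes or joins two dissimilar ones. We write $\mathsf{OPT}$ for the least possible number of mismatches. The problem was introduced in [BBC04] and is APX-hard [CGW05]. It has a polynomial-time $(1.3865+\epsilon)$-approximation [GS26].

We call $\tilde X$ a *$(c,\Delta)$-approximation* if $\mathsf{OPT}\le \tilde X\le c\cdot\mathsf{OPT}+\Delta$.

**Node-Arrival Streams.** In the model of Liu, Villalobos and Zhang [LVZ26], the stream lists the nodes, each node fits in one word, and a fixed function tells whether two given nodes are similar. They asked whether $\mathsf{OPT}$ can be approximated well in $o(n)$ space. They gave an $(O(1),n^\kappa)$-approximation that uses $O(n^{1-\kappa/4}\log n)$ words, for any constant $\kappa\in(0,1]$. With their parameters the ratio is $10$ and there are $41$ passes.

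Earlier, Assadi, Shah and Wang [ASW23] considered *edge-arrival* streams, which list the pairs. They gave a one-pass $(O(1),\delta n^2)$-approximation in $\mathrm{polylog}(n)/\delta^5$ words. The tradeoff between space and error has remained open in both models. We address the following question.

> *How much space does it take to estimate the correlation clustering cost almost exactly, and do additional passes help?*

**Motivations.** One application proposed in [LVZ26] is to choose among similarity functions by comparing their clustering costs. This calls for a ratio close to $1$, since a $10$-approximation cannot rank two candidates whose costs differ by a factor of $5$. Our algorithm stores only a uniform sample, so the candidates can even be specified after the stream has ended.

**Our Contribution.** Let $T=\min\{n,n^2/\Delta\}$.

1. Our main result is a sampling theorem with *relative* error (Theorem 2.2). It yields the algorithm `SampleOPT`.
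   - For any $\epsilon\in(0,\frac12]$, one pass over a node-arrival stream and $O\big(\min\{n,\frac{n^2}{\epsilon\Delta}\log\frac1\epsilon\}\big)$ words suffice for a $(1+\epsilon,\Delta)$-approximation (Theorem 2.9).
   - For constant $\epsilon$, one pass over an edge-arrival stream and $T\cdot\mathrm{polylog}(n)$ bits suffice, even with deletions (Corollary 2.10).

2. We prove matching one-pass lower bounds.
   - *The dependence on $\Delta$ is optimal.* For every ratio $c$, one needs $\Omega(T)$ words for node arrivals and $\Omega(T)$ bits for edge arrivals (Theorem 3.1).
   - *The dependence on $\epsilon$ is optimal up to $\log\frac1\epsilon$.* For node arrivals and $\Delta\le\epsilon n^2/100$, ratio $1+\epsilon$ needs $\Omega(\min\{n,\frac{n^2}{\epsilon\Delta}\})$ words (Theorem 3.2).

3. We show that more passes do not help below ratio $4/3$. For every constant $c<4/3$, an $O(1)$-pass node-arrival algorithm needs $\Omega(T)$ bits (Theorem 3.3).

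Thus, for each fixed ratio in $(1,4/3)$, uniform sampling is optimal among all constant-pass algorithms, up to the word size.

**A Comparison with [LVZ26] and [ASW23].** The bound of [ASW23] is sublinear only when $\Delta\gg n^{1.8}$. Ours is sublinear as soon as $\Delta=\omega(n)$, which is necessary in one pass, and it has ratio $1+\epsilon$. For example, at $\Delta=n^{1.5}$ we store $O(\sqrt n)$ nodes.

For $\Delta\le n$ we do not improve the algorithm of [LVZ26]. In that range we show that its ratio cannot be lowered below $4/3$. The lower bounds in [LVZ26] assume either one pass and $\Delta\le n/3$, or $\Delta=0$. We leave open the exact ratio at which additional passes begin to help.

**Other Related Work.** Estimating a dense optimization problem from a random induced subgraph is a classical topic [AFKK03, RV07]. See [BGK13, BDV18] for correlation clustering. Recently, Bender and Krauthgamer [BK26] and Bei and Wu [BW26] settled the sample size for Max-Cut and for dense constraint satisfaction problems: it is $\Theta(\delta^{-2})$ for normalized additive error $\delta$.

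The errors in these results scale with $n^2$ or with the number of edges, and both can be far larger than $\mathsf{OPT}$. Our theorem needs only $O(\delta^{-1})$ nodes for constant relative error, with no bound on the number of clusters.

We use several known ideas. Transferring a solution from the sample by duality goes back to [AFKK03], and symmetrization was used for such problems in [RV07]. Our Gaussian comparison is a form of vector contraction [Mau16]. Our cores are a version of the almost-cliques and atoms of [AW22, CLLN23].

The $4/3$ bound rests on a communication lower bound of Fei, Minzer and Wang [FMW26]. Its instances are line graphs, inspired by the $4/3$ integrality gap of the cluster LP on the line graph of a clique [CCL+24].

## 2 The Algorithm

**Weighted Instances.** Let $V$ be the node set. We write $u\sim v$ if $u$ and $v$ are similar, with the convention $v\sim v$. Let $N(v)=\{u:u\sim v\}$ and $a_+=\max\{a,0\}$.

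A *weighting* is a function $\nu:V\to\mathbb R_{\ge0}$. We write $\nu(S)=\sum_{v\in S}\nu(v)$, and $\nu|_S$ for $\nu$ set to zero outside $S$. The *$\nu$-cost* of a clustering is the sum of $\nu(u)\nu(v)$ over its ordered mismatched pairs. The minimum $\nu$-cost is $\mathrm{opt}(\nu)$.

For $f,g:V\to\mathbb R$, define the symmetric bilinear form
$$\langle f,g\rangle=\sum_{u\sim v}f(u)g(v)-\sum_{u\not\sim v}f(u)g(v)=\sum_u f(u)\big(2g(N(u))-g(V)\big).\tag{1}$$

**Lemma 2.1.**

(a) If each node $v$ is replaced by $m(v)$ mutually similar copies, the resulting graph has optimal cost $\mathrm{opt}(m)/2$.

(b) If $C$ is a cluster of a $\nu$-optimal clustering and $S\subseteq C$, then $\langle\nu|_S,\nu|_{C\setminus S}\rangle\ge0$. In particular, $\nu(C)\le2\nu(N(v))$ for each $v\in C$ with $\nu(v)>0$.

*Proof.* For (a), keeping copies together gives the upper bound. Conversely, take a clustering of the copies and let each node independently follow a uniformly random copy of itself. The expected $m$-cost is at most twice the number of mismatches.

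For (b), splitting $S$ off changes the cost by $2\langle\nu|_S,\nu|_{C\setminus S}\rangle$. The last claim follows by taking $S=\{v\}$. ∎

Fix a probability distribution $\mu$ on $V$. We may assume it has full support. Draw $u_1,\dots,u_k$ independently from $\mu$, and let $\hat\mu$ be their empirical distribution. All hidden constants in the proof of the next theorem are absolute.

**Theorem 2.2 (Sampling theorem).** For every graph, every $\mu$, every $k\ge1$ and every $\epsilon\in(0,\frac12]$,
$$\mathbf E\,\big|\mathrm{opt}(\hat\mu)-\mathrm{opt}(\mu)\big|\le\epsilon\cdot\mathrm{opt}(\mu)+O\Big(\frac{\log(1/\epsilon)}{\epsilon k}\Big).$$

*Table 1: Notation.*

| Notation | Meaning |
|---|---|
| $\mu,\ \hat\mu$ | true and empirical distributions |
| $\omega$ | $\mathrm{opt}(\mu)$ |
| $K_1,\dots,K_J$ | the cores |
| $F$ | the free nodes, which lie in no core |
| $D$ | $\sum_{v\in F}\mu(v)\mu(N(v))$ |
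| $\nu$ | $\hat\mu$ with the bad cores removed |
| $\mu_i,\ \nu_i$ | restrictions of $\mu$ and $\nu$ to $K_i$ |

**High-Level Ideas of `SampleOPT`.** A good clustering of $V$ is also good on the sample. The difficulty is the converse, because the optimal clustering of the sample may overfit. We show that it can be extended to $V$ at nearly the same cost.

We first isolate near-cliques, called *cores*, which the sample keeps intact. The remaining *free* nodes have total degree $O(\omega)$. An error that is small relative to their degrees is therefore small relative to the optimum.

We then label the free nodes by an equilibrium of a zero-sum game. The loss is at most the sampling error of the functions "gain of $v$ in its best cluster".

Finally, we bound this error uniformly over all these functions. We hash the clusters into buckets by rounded size and a random color. Only $\mathrm{poly}(1/\epsilon)$ buckets matter to any one node, so the bound does not depend on $n$ or on the number of clusters.

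All of these objects appear only in the analysis.

**Node Partition.** Fix a $\mu$-optimal clustering $P^*$, and let $\gamma=1/201$. For $v$ in a cluster $C$ of $P^*$, let $e(v)=\mu(N(v)\triangle C)$. Thus $\sum_v\mu(v)e(v)=\omega$. Put
$$C^\circ=\{v\in C:e(v)\le\gamma\mu(C)\}.$$
We call $C^\circ$ a *core* if $\mu(C^\circ)\ge(1-\gamma)\mu(C)$. Let $K_1,\dots,K_J$ be the cores, and define $F$ and $D$ as in Table 1.

**Lemma 2.3.** Every node $v$ of a core $K$ satisfies $\mu(N(v)\triangle K)\le\mu(K)/100$. Moreover, $D=O(\omega)$.

*Proof.* If $v\in K=C^\circ$, then $\mu(N(v)\triangle K)\le2\gamma\mu(C)\le\frac{2\gamma}{1-\gamma}\mu(K)=\mu(K)/100$.

For every cluster $C$, whether or not $C^\circ$ is a core, we have $\mu(C\cap F)\le\mu(C\setminus C^\circ)/\gamma$. Hence
$$\mu(C\cap F)\mu(C)\le\gamma^{-2}\sum_{v\in C}\mu(v)e(v).$$
Since $\mu(N(v))\le\mu(C)+e(v)$, summing over the clusters gives $D\le(1+\gamma^{-2})\omega$. ∎

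Call a core $K$ *bad* if some sampled $v\in K$ has $\hat\mu(N(v)\triangle K)>\hat\mu(K)/20$. From now on, $\nu$ denotes $\hat\mu$ set to zero on the bad cores. Note that $\nu\le\hat\mu$, with equality on $F$.

**Lemma 2.4.** A core $K$ is bad with probability $O\big(1/(k\mu(K))\big)$. This remains true after conditioning on the values of at most two samples.

*Proof.* Let $m=k\mu(K)$. We may assume $m\ge1000$. By a Chernoff bound, fewer than $m/2$ samples lie in $K$ with probability $e^{-\Omega(m)}$.

Fix $t$, and condition also on $u_t=v\in K$. By Lemma 2.3, the number of samples in $N(v)\triangle K$ is at most $3$ plus a binomial variable of mean at most $m/100$. It exceeds $m/40$ with probability $e^{-\Omega(m)}$.

Since $\sum_t\Pr[u_t\in K]\le m+2$, the core is bad with probability at most $(m+3)e^{-\Omega(m)}=O(1/m)$. ∎

Let $Q$ be a $\nu$-optimal clustering of the support of $\nu$.

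**Lemma 2.5.** Each core meets at most one cluster of $Q$, and each cluster of $Q$ meets at most one core.

*Proof.* Suppose a cluster $C$ meets a core $K$. Then $K$ is not bad. With $\kappa=\nu(K)$, every sampled $v\in K$ has $\nu(N(v)\triangle K)\le\kappa/20$. Lemma 2.1(b) with $S=C\cap K$ therefore gives
$$\nu(C\setminus K)\le\kappa/10.\tag{2}$$

Choose $C$ to maximize $\nu(C\cap K)$, and suppose $s=\nu(K\setminus C)>0$. Move the sampled nodes of $K\setminus C$ into $C$. Only pairs containing a moved node are affected.

Before the move, each moved node is separated from weight at least $\kappa/2$ of $K$. So the affected ordered pairs cost at least $s(\kappa/2-\kappa/20)=0.45s\kappa$. After the move, by (2), they cost at most $2s(\kappa/20+\kappa/10)=0.3s\kappa$. This contradicts optimality and proves the first claim.

If $C$ met two cores $K$ and $K'$, it would contain all their weight. Then (2) would give both $\nu(K')\le\nu(K)/10$ and $\nu(K)\le\nu(K')/10$, which is impossible. ∎

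**Extending the Sample's Clustering.** We use the labels $1,\dots,n$. The core $K_j$ has label $j$, and $K_i=\emptyset$ for $i>J$. A *labeling* $x$ consists of functions $x_i:F\to[0,1]$ with $\sum_ix_i\le1$, extended by zero outside $F$.

For a weighting $\lambda$, let $\beta(\lambda)$ be the sum of $\lambda(u)\lambda(v)$ over the ordered pairs, including $u=v$, that are either

- dissimilar and in a common core, or
- similar and not in a common core.

With products taken pointwise, define
$$\Gamma_\lambda(x)=\sum_i\big\langle x_i\lambda,\ x_i\lambda+2\lambda|_{K_i}\big\rangle.$$

By Lemma 2.5, $Q$ defines a $0/1$ labeling $\hat x$. A cluster that meets $K_j$ gets label $j$. Every other cluster gets its own label larger than $J$. On unsampled nodes $\hat x$ is zero.

**Lemma 2.6.** We have $\mathrm{opt}(\hat\mu)\ge\beta(\nu)-\Gamma_\nu(\hat x)$. Every labeling $x$ satisfies $\omega\le\beta(\mu)-\Gamma_\mu(x)$.

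*Proof.* The quantity $\beta$ charges each pair of core nodes its cost under the core labels. It charges each pair with a free node as if the pair were separated. Giving such a pair a common label saves $1$ if it is similar and $-1$ otherwise, and $\Gamma$ sums these savings. Hence $\beta(\nu)-\Gamma_\nu(\hat x)=\mathrm{opt}(\nu)\le\mathrm{opt}(\hat\mu)$.

For the second claim, independently give each free node $v$ label $i$ with probability $x_i(v)$. Make it a singleton with the remaining probability. The expected $\mu$-cost is
$$\beta(\mu)-\Gamma_\mu(x)-\sum_{v\in F}\mu(v)^2\Big(1-\sum_ix_i(v)^2\Big)\le\beta(\mu)-\Gamma_\mu(x).\qquad∎$$

It follows that
$$\omega-\mathrm{opt}(\hat\mu)\le\big(\beta(\mu)-\beta(\nu)\big)+Z+R,\tag{3}$$
where
$$Z=2\sum_i\langle\hat x_i\hat\mu,\ \nu_i-\mu_i\rangle,\qquad R=\sum_i\langle\hat x_i\hat\mu,\ \hat x_i\hat\mu+2\mu_i\rangle-\max_x\Gamma_\mu(x).$$
The next two lemmas bound these terms. They are proved in Sections 2.1 and 2.2.

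**Lemma 2.7.** $\mathbf E[\beta(\mu)-\beta(\nu)+Z]=O\big(\sqrt{D/k}+1/k\big)$.

**Lemma 2.8.** For every $\eta\in(0,\frac12]$, $\ \mathbf E[R]=O\big(\eta D+\frac{\log(1/\eta)}{\eta k}\big)$.

*Proof of Theorem 2.2.* Use (3), the two lemmas, $D=O(\omega)$, and $\sqrt{\omega/k}\le\eta\omega+1/(\eta k)$. They give
$$\mathbf E[\omega-\mathrm{opt}(\hat\mu)]\le O\Big(\eta\omega+\frac{\log(1/\eta)}{\eta k}\Big).$$

For the other direction, the $\hat\mu$-cost of $P^*$ is $X=k^{-2}\sum_{s\ne t}I_{st}$, where $I_{st}$ indicates that $P^*$ mismatches $(u_s,u_t)$. Each indicator has mean $\omega$ and is independent of all but at most $4k$ of the indicators. Thus $\mathbf E X\le\omega$ and $\mathrm{Var}\,X\le4\omega/k$. Since $\mathrm{opt}(\hat\mu)\le X$,
$$\mathbf E(\mathrm{opt}(\hat\mu)-\omega)_+\le2\sqrt{\omega/k}.$$

Now apply $|a|=2a_+-a$ to $a=\mathrm{opt}(\hat\mu)-\omega$, and take $\eta$ to be a small constant multiple of $\epsilon$. ∎

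**The Main Algorithm.** Let $C_0$ be a sufficiently large absolute constant.

> **Algorithm 1: `SampleOPT`$(\epsilon,\Delta)$**
>
> 1. Set $k=\lceil C_0\frac{n^2}{\epsilon\Delta}\log\frac1\epsilon\rceil$. If $k\ge n$, store the stream and return $\mathsf{OPT}$.
> 2. Choose $k$ independent uniform positions. In one pass, store the nodes $u_1,\dots,u_k$ at these positions.
> 3. Let $\hat G$ be the graph on $[k]$ in which $s$ and $t$ are similar iff $u_s\sim u_t$. Set $Y=(n/k)^2\,\mathsf{OPT}(\hat G)$.
> 4. Return $(Y+\Delta/3)/(1-\epsilon/3)$.

**Theorem 2.9 (Main theorem).** For any $\epsilon\in(0,\frac12]$ and $0<\Delta\le n^2$, Algorithm 1 returns a $(1+\epsilon,\Delta)$-approximation with probability $0.99$. It makes one pass and uses $O\big(\min\{n,\frac{n^2}{\epsilon\Delta}\log\frac1\epsilon\}\big)$ words.

*Proof.* Let $\mu$ be uniform. Then $\mathsf{OPT}=n^2\mathrm{opt}(\mu)/2$, and Lemma 2.1(a) gives $Y=n^2\mathrm{opt}(\hat\mu)/2$. Apply Theorem 2.2 with parameter $\epsilon/300$, followed by Markov's inequality. With probability $0.99$,
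$$|Y-\mathsf{OPT}|\le\tfrac\epsilon3\mathsf{OPT}+\tfrac\Delta3.$$
The output is then at least $\mathsf{OPT}$ and at most
$$\frac{(1+\epsilon/3)\mathsf{OPT}+2\Delta/3}{1-\epsilon/3}\le(1+\epsilon)\mathsf{OPT}+\Delta.$$
Enumerating the partitions of $[k]$ computes $\mathsf{OPT}(\hat G)$ in $O(k)$ words. ∎

The enumeration takes $k^{O(k)}$ time after the pass. Running the algorithm of [GS26] on $\hat G$ instead gives ratio $1.3865+\epsilon$ for constant $\epsilon$, with $\mathrm{poly}(k)$ time and workspace after the pass.

**Corollary 2.10.** For constant $\epsilon>0$, a $(1+\epsilon,\Delta)$-approximation can be computed with probability $0.99$ in one pass over a stream of insertions and deletions of similar pairs, using $T\cdot\mathrm{polylog}(n)$ bits.

*Proof.* Choose the sample before the stream begins, or let $\hat G$ be the whole graph if $k\ge n$. Each update translates into updates of $\hat G$. Maintain the number $m$ of edges of $\hat G$, and a sketch that yields a $(1\pm\epsilon)$ cut sparsifier of $\hat G$ [AGM12].

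As observed in [ACG+15, BCMT23], this information determines all clustering costs approximately. Indeed, the cost of a clustering is $\sum_C\binom{|C|}2-m+\sum_C\mathrm{cut}(C)$, and the last sum is at most twice the cost. We thus obtain $\mathsf{OPT}(\hat G)$ within a factor $1\pm2\epsilon$. Rescale $\epsilon$ and $\Delta$ by constants, and take the median of $O(1)$ runs. ∎

### 2.1 The Cores: Proof of Lemma 2.7

We start with $\beta$. Fix $s\ne t$. The pair $(u_s,u_t)$ is of a type counted by $\beta$ with probability $\beta(\mu)\le1$. In that case it contributes $k^{-2}$ to $\beta(\nu)$, unless one of its nodes lies in a bad core.

For $v\in K_j$, the pair $(v,w)$ is counted exactly when $w\in N(v)\triangle K_j$. Lemmas 2.3 and 2.4 therefore give
$$\mathbf E\,\beta(\nu)\ge\Big(1-\frac1k\Big)\beta(\mu)-2\sum_j\frac{\mu(K_j)^2}{100}\cdot O\Big(\frac1{k\mu(K_j)}\Big)\ge\beta(\mu)-O(1/k).$$

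We turn to $Z$. For $S\subseteq V$, define
$$\Lambda(S)=\Big(\sum_{j\le J}\big(\nu(S\cap K_j)-\mu(S\cap K_j)\big)^2\Big)^{1/2}.$$
Put $p_j=\mu(S\cap K_j)$. The $j$-th summand is at most $(\hat\mu(S\cap K_j)-p_j)^2+p_j^2\,\mathbf 1[K_j\text{ is bad}]$. The first term has mean at most $p_j/k$. By Lemma 2.4, the second has mean $O(p_j/k)$. Both bounds also hold conditioned on $u_1=v$ for a free node $v$. So, with or without this conditioning,
$$\mathbf E\,\Lambda(S)^2=O(\mu(S)/k).\tag{4}$$

Let $m_j=\sum_v\hat x_j(v)\hat\mu(v)$. By (1) and Cauchy–Schwarz,
$$Z\le4\sum_{v\in F}\hat\mu(v)\Lambda(N(v))+2\Big(\sum_jm_j^2\Big)^{1/2}\Lambda(V).$$
By (4) and concavity, the first sum has mean
$$\sum_{v\in F}\mu(v)\,\mathbf E[\Lambda(N(v))\mid u_1=v]=O\big(\sqrt{D/k}\big).$$

If a sampled free node $v$ has label $j$, then $m_j\le2\hat\mu(N(v))$ by Lemma 2.1(b). Hence
$$\mathbf E\sum_jm_j^2\le2\,\mathbf E\sum_{v\in F}\hat\mu(v)\hat\mu(N(v))\le2(D+1/k).$$
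By (4) and Cauchy–Schwarz, the second term in the bound on $Z$ has mean $O\big(\sqrt{(D+1/k)/k}\big)$. ∎

### 2.2 The Free Nodes: Proof of Lemma 2.8

For a weighting $\lambda$, let $\Theta(\lambda)$ be the set of tuples $\theta=(\theta_1,\dots,\theta_n)$ of weightings with $\sum_i\theta_i\le\lambda$. For $v\in F$, define
$$\phi_\theta(v)=\max_i\big(2\theta_i(N(v))-\theta_i(V)\big)_+,$$
and let $\phi_\theta=0$ outside $F$. This is the gain of $v$ from joining the best of the fractional clusters $\theta_i$, or from staying alone. The next lemma is the main estimate.

**Lemma 2.11.** Fix a positive weighting $\lambda$ and nodes $v_1,\dots,v_\ell\in F$, not necessarily distinct. Let $M=\sum_t\lambda(N(v_t))$. For independent uniform signs $\xi_t$ and any $\eta\in(0,\frac12]$,
$$\mathbf E\sup_{\theta\in\Theta(\lambda)}\sum_t\xi_t\phi_\theta(v_t)=O\Big(\eta M+\sqrt{\lambda(V)\,M\log(1/\eta)}\Big).$$

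*Proof.* Let $d_t=\lambda(N(v_t))$ and $q=\lceil\eta^{-2}\rceil$. A *bucket* is a pair $z=(s,c)$, where $s$ is an integer power of $1+\eta$ and $c\in[q]$. Let $\mathcal Z_t$ be the set of buckets with $\eta d_t\le s\le3d_t$. Then $B:=\max_t|\mathcal Z_t|=O(\eta^{-4})$.

Consider families $\rho=(\rho_z)$ of weightings indexed by $\bigcup_t\mathcal Z_t$, with $\sum_z\rho_z\le\lambda$. Define
$$\psi_t(\rho)=\max_{z=(s,c)\in\mathcal Z_t}\big(2\rho_z(N(v_t))-s\big)_+.$$

*Step 1: hashing.* We claim that for every $\theta$ there is such a family $\rho$ with
$$\sum_t|\phi_\theta(v_t)-\psi_t(\rho)|\le4\eta M.\tag{5}$$

For each nonzero $\theta_i$, round $\theta_i(V)$ up to a power $s_i$ of $1+\eta$, and choose an independent uniform color $c_i\in[q]$. Let $\rho_z$ be the sum of the $\theta_i$ with $(s_i,c_i)=z$. Fix $t$, and write $a_i=\theta_i(N(v_t))$. Note that $\sum_ia_i\le d_t$.

Suppose $\phi_\theta(v_t)>\eta d_t$, and let $i$ attain the maximum. Then $\eta d_t<\theta_i(V)\le2d_t$. So the bucket of $i$ lies in $\mathcal Z_t$, and $s_i-\theta_i(V)\le2\eta d_t$. Since $\psi_t\ge0$, in all cases
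$$\psi_t(\rho)\ge\phi_\theta(v_t)-2\eta d_t.$$

For the reverse bound, define $\kappa_t\ge0$ by $\kappa_t^2=\sum a_ia_{i'}$, summed over ordered pairs $i\ne i'$ with $c_i=c_{i'}$. Then $\mathbf E\kappa_t\le d_t/\sqrt q\le\eta d_t$. Consider a nonempty bucket in which the $a_i$ have sum $A$ and maximum $a_{i^*}$. Summing over this bucket,
$$(A-a_{i^*})^2\le A(A-a_{i^*})\le\sum_ia_i(A-a_i)\le\kappa_t^2.$$
The value of the bucket is thus at most $2a_{i^*}-\theta_{i^*}(V)+2\kappa_t$. Hence
$$\psi_t(\rho)\le\phi_\theta(v_t)+2\kappa_t.$$
Some coloring has $\sum_t\kappa_t\le\eta M$, and it satisfies (5).

*Step 2: Gaussian comparison.* By (5), it remains to bound $\mathbf E\sup_\rho\sum_t\xi_t\psi_t(\rho)$. By Lemma A.2(a), we may replace the signs by independent standard Gaussians, at the loss of a constant factor.

The offset $s$ of a bucket does not depend on $\rho$. Therefore
$$(\psi_t(\rho)-\psi_t(\rho'))^2\le4\sum_{z\in\mathcal Z_t}\big(\rho_z(N(v_t))-\rho'_z(N(v_t))\big)^2.$$
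Let $g_{t,z}$ be independent standard Gaussians. By Lemma A.2(b), the Gaussian supremum has mean at most
$$2\,\mathbf E\sup_\rho\sum_t\sum_{z\in\mathcal Z_t}g_{t,z}\,\rho_z(N(v_t))\le2\sum_{w\in V}\lambda(w)\,\mathbf E\max_z|G_{w,z}|.$$
Here $G_{w,z}$ is the sum of $g_{t,z}$ over those $t$ with $w\in N(v_t)$ and $z\in\mathcal Z_t$.

Let $n_w=|\{t:w\in N(v_t)\}|$. Each $G_{w,z}$ has variance at most $n_w$, and the variances sum over $z$ to at most $Bn_w$. A centered Gaussian of variance $\sigma^2$ has $p$-th absolute moment at most $(p\sigma^2)^{p/2}$ for $p\ge2$. Taking $p=2+\ln B$ gives
$$\mathbf E\max_z|G_{w,z}|\le\Big(\sum_z\mathbf E|G_{w,z}|^p\Big)^{1/p}\le B^{1/p}\sqrt{p\,n_w}=O\Big(\sqrt{n_w\log(1/\eta)}\Big).$$
Finally, $\sum_w\lambda(w)n_w=M$, so $\sum_w\lambda(w)\sqrt{n_w}\le\sqrt{\lambda(V)M}$. ∎

**Proof of Lemma 2.8.** Fix the sample. For labelings $x$ and $y$, define
$$\theta_i(y)=\hat x_i\hat\mu+y_i\mu+2\mu_i,\qquad\Pi(x,y)=\sum_i\big\langle\hat x_i\hat\mu-x_i\mu,\ \theta_i(y)\big\rangle.$$
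By symmetry of the form,
$$\langle a,a+2m\rangle-\langle b,b+2m\rangle=\langle a-b,\ a+b+2m\rangle.$$
Hence $R=\min_x\Pi(x,x)$. The function $\Pi$ is affine in each argument, and the labelings form a polytope. The minimax theorem gives
$$R\le\min_x\max_y\Pi(x,y)=\max_y\min_x\Pi(x,y).$$

Fix $y$, and let $\theta=\theta(y)$, which lies in $\Theta(\hat\mu+2\mu)$. By (1), the terms of $\Pi$ with first argument $\hat x_i\hat\mu$ sum to at most $\sum_v\hat\mu(v)\phi_\theta(v)$. Choose $x$ to give each free node its best label, or no label if all gains are negative. The remaining terms then sum to $-\sum_v\mu(v)\phi_\theta(v)$. Therefore
$$R\le\sup_{\theta\in\Theta(\hat\mu+2\mu)}\sum_v(\hat\mu(v)-\mu(v))\phi_\theta(v).$$

The index set of this supremum depends on the sample, so we enlarge it before symmetrizing. Draw an independent sample $u'_1,\dots,u'_k$ with empirical distribution $\hat\mu'$, and put $\lambda=\hat\mu+\hat\mu'+2\mu$. Jensen's inequality over the second sample, followed by $\Theta(\hat\mu+2\mu)\subseteq\Theta(\lambda)$, gives
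$$\mathbf E R\le\frac1k\,\mathbf E\sup_{\theta\in\Theta(\lambda)}\sum_t\big(\phi_\theta(u_t)-\phi_\theta(u'_t)\big).$$
Exchanging $u_t$ and $u'_t$ preserves both $\lambda$ and the joint distribution. We may therefore insert independent signs, and obtain
$$\mathbf E R\le\frac2k\,\mathbf E\sup_{\theta\in\Theta(\lambda)}\sum_t\xi_t\phi_\theta(u_t).$$

Condition on both samples, and apply Lemma 2.11 to the $u_t$ that lie in $F$. Here $\lambda(V)=4$, so the lemma gives the bound $O(\eta M+\log(1/\eta)/\eta)$. Moreover,
$$\mathbf E M=\sum_t\mathbf E\big[\mathbf 1[u_t\in F]\,\lambda(N(u_t))\big]\le4kD+1.$$
The lemma follows. ∎

## 3 Lower Bounds

Recall that $T=\min\{n,n^2/\Delta\}$, with $T=n$ when $\Delta=0$. The bounds below hold for success probability $0.51$. By taking the median of $O(1)$ parallel runs, we assume success probability $0.99$. Each node in our instances has $O(\log n)$ bits, so $\Omega(T\log n)$ bits means $\Omega(T)$ words. We assume that $n$ is sufficiently large.

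**Theorem 3.1 (the dependence on $\Delta$ is optimal).** For any $c\ge1$ and $0\le\Delta\le n^2/100$, a one-pass $(c,\Delta)$-approximation needs $\Omega(T\log n)$ bits in node-arrival streams. It needs $\Omega(T)$ bits in insertion-only edge-arrival streams.

**Theorem 3.2 (the dependence on $\epsilon$ is nearly optimal).** For any $\epsilon\in(0,\frac12]$ and $0<\Delta\le\epsilon n^2/100$, a one-pass $(1+\epsilon,\Delta)$-approximation in node-arrival streams needs $\Omega\big(\min\{n,\frac{n^2}{\epsilon\Delta}\}\log n\big)$ bits.

**Theorem 3.3 (more passes do not help below $4/3$).** Fix $c\in[1,4/3)$, and let $T$ be sufficiently large in terms of $c$. A $p$-pass $(c,\Delta)$-approximation in node-arrival streams needs
$$\max\big\{T\cdot2^{-O_c(p)},\ \Omega_c(\sqrt T/p)\big\}$$
bits. This holds even if the nodes are $0/1$ vectors with two nonzero entries, and two nodes are similar when their cosine similarity is at least $1/2$.

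We use two communication problems.

**Definition 3.4 (INDEX).** Alice holds $L$ bits, and Bob holds an index. After one message from Alice, Bob must output the indexed bit.

**Lemma 3.5 (see [KN97]).** Solving INDEX with probability $0.99$ requires $\Omega(L)$ bits.

**Definition 3.6 (DIHP).** There are $q$ disjoint parts of $t$ vertices each. For each pair of parts there are $h$ players. Each player draws an independent uniform matching of size $\alpha t$ between its two parts, and marks some of the edges.

- In the YES case there is a hidden uniform 2-coloring of all vertices, and exactly the bichromatic edges are marked.
- In the NO case each edge is marked independently with probability $1/2$.

The players must decide which case holds.

**Lemma 3.7 (Fei, Minzer and Wang [FMW26]).** For every $q\ge2$ there is a rational $\alpha\in(0,1)$ such that, for every sufficiently large $h$, there is $\gamma_0>0$ with the following property. For all large $t$ with $\alpha t$ an integer, an $r$-round protocol that is correct with probability $0.9$ in each case communicates at least $\max\{\gamma_0^{\,r}t,\ \gamma_0\sqrt t\}$ bits.

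This is the communication bound behind Theorem 1.2 of [FMW26], specialized to the Max-Cut instance $K_q$. In their formulation each edge carries a label in $\mathbb Z_2^2$. Our mark is determined by the parity of that label.

**A One-Pass Construction.** Let $m$ be a power of two and $b$ a positive integer with $bm\le n/2$. Put $r=\lfloor n/(2bm)\rfloor$ and $w=\lfloor\log_2n\rfloor$. Let $H$ be an $m\times m$ Hadamard matrix.

Alice holds signs $x_{i,j,z}$ for $(i,j,z)\in[r]\times[m]\times[w]$. For each $(i,j)$ she inserts $b$ nodes. Each stores $(i,j)$, the $w$ signs $x_{i,j,\cdot}$, and a serial number.

Bob holds a query $(i,a,z)\in[r]\times[m]\times[w]$. He inserts $\ell=n-rmb\ge n/2$ nodes, each storing the query and a serial number. A node of Bob is similar to a node $(i',j)$ of Alice iff $i'=i$ and $x_{i,j,z}=H_{aj}$. No other distinct nodes are similar.

The graph is $K_{s,\ell}$ together with isolated nodes, where
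$$s=\frac b2\big(m+\sqrt m\,\tilde x_{i,a,z}\big),\qquad\tilde x_{i,a,z}=\frac1{\sqrt m}\sum_jH_{aj}x_{i,j,z}.$$
Consider a cluster with $y$ and $y'$ nodes from the two sides. Compared with singletons, it saves
$$yy'-\binom y2-\binom{y'}2=\min\{y,y'\}-\binom{|y-y'|}2.$$
Since $s\le\ell$, a maximum matching is optimal, and
$$\mathsf{OPT}=s(\ell-1),\qquad\text{where }\ell-1\ge n/4.\tag{6}$$

**Proof of Theorem 3.1.** For node arrivals, take $m=1$ and $b=\lfloor4\Delta/n\rfloor+1$. By (6), $\mathsf{OPT}$ is either $0$ or larger than $\Delta$, according to the queried sign. So the algorithm solves INDEX on $rw=\Omega(T\log n)$ bits.

For edge arrivals, let $\ell=\lfloor n/3\rfloor$, $b=\lfloor\Delta/\ell\rfloor+1$ and $r=\lfloor\ell/b\rfloor=\Omega(T)$. Take disjoint sets $A,A'$ of size $\ell$ and $U_1,\dots,U_r$ of size $b$. Any remaining nodes are isolated.

Given $x\in\{0,1\}^r$, Alice inserts a clique on $A\cup\bigcup_{x_j=1}U_j$ and a clique on each other $U_j$. Given $i$, Bob inserts a clique on $A'$ and all edges between $A'$ and $U_i$.

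If $x_i=0$, the graph is a disjoint union of cliques, and $\mathsf{OPT}=0$. If $x_i=1$, consider the $b\ell$ triples $(u_s,a_t,a'_{s+t})\in U_i\times A\times A'$, with indices modulo $\ell$. Each has exactly two similar pairs, so each forces a mismatch. No two of them share a pair. Hence $\mathsf{OPT}\ge b\ell>\Delta$, and Lemma 3.5 applies again. ∎

**Proof of Theorem 3.2.** By Theorem 3.1 we may assume $\epsilon\le1/100$. Let $m$ be the largest power of two not exceeding $\min\{(100\epsilon)^{-2},n/2\}$, and let $b=\lfloor400\Delta/(n\sqrt m)\rfloor+1$. Either $b=1$ or $bm\le800\Delta\sqrt m/n\le0.08n$. In both cases $bm\le n/2$, so the construction applies.

By (6), a correct estimate determines $\tilde x_{i,a,z}$ up to an error of
$$\frac2{b\sqrt m}\Big(\epsilon bm+\frac{4\Delta}n\Big)\le0.04.$$
Let $g_{i,a,z}\in\{\pm1\}$ be the sign of Bob's estimate of $\tilde x_{i,a,z}$.

Choose $x$ uniformly. Each $\tilde x_{i,a,z}$ has second moment $1$ and fourth moment at most $3$. Hölder's inequality gives $\mathbf E|\tilde x_{i,a,z}|\ge1/\sqrt3$. Therefore
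$$\mathbf E[g_{i,a,z}\,\tilde x_{i,a,z}]\ge0.98/\sqrt3-0.08>0.4.$$

Let $L=rmw$. Fix the algorithm's random bits so that $\mathbf E[g\cdot\tilde x]\ge0.4L$. If the algorithm uses $S$ bits, the vector $g$ is a function of Alice's message and takes at most $2^S$ values.

The map $x\mapsto\tilde x$ is orthogonal. So $g\cdot\tilde x=y\cdot x$, where $y$ ranges over at most $2^S$ vectors of norm $\sqrt L$. Lemma A.3 gives $0.4L\le\sqrt{2LS\ln2}$. Hence $S=\Omega(rmw)$.

Finally, $rm\ge n/(4b)=\Omega(\min\{n,n^2\sqrt m/\Delta\})$. If $(100\epsilon)^{-2}\le n/2$, then $\sqrt m=\Omega(1/\epsilon)$, as required. Otherwise $m=\Omega(n)$ and $\Delta=O(n^{3/2})$, so $rm=\Omega(n)$. ∎

**Line Graphs.** The line graph $L(B)$ of a graph $B$ has one node for each edge of $B$. Two nodes are similar if the edges share an endpoint. An edge stream for $B$ is thus a node stream for $L(B)$.

**Lemma 3.8.** Let $B$ be a simple graph with $m$ edges and degrees $d_v\le d_{\max}$. Put $W=\sum_v\binom{d_v}2$.

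(a) If $B$ is bipartite, then $\mathsf{OPT}(L(B))\le W/2$.

(b) Some orientation of $B$, with out-degrees $o_v$, satisfies
$$\mathsf{OPT}(L(B))\ge W-\tfrac12\sum_vo_v^2-12m\sqrt{d_{\max}}.$$

*Proof.* The clustering into singletons costs $W$. For (a), group the edges by their endpoint on one side. This saves the sum of $\binom{d_v}2$ over that side, which is at least $W/2$ for the better side.

For (b), let $C$ be a cluster of an optimal clustering. By Lemma 2.1(b), $|C|\le4d_{\max}$. Let $c_v$ be the number of edges of $C$ at $v$. The cluster saves
$$2\sum_v\binom{c_v}2-\binom{|C|}2\le\sum_vc_v^2-\frac{|C|^2}2.$$

Orient each edge of $C$ away from the endpoint with larger $c_v$, breaking ties arbitrarily. Let $a_v$ be the out-degrees within $C$. When $c_v>0$, at most $2|C|/c_v$ vertices $u$ have $c_u\ge c_v$. Since $B$ is simple,
$$c_v-a_v\le\min\{c_v,\ 2|C|/c_v\}\le\sqrt{8d_{\max}}.$$
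It follows that
$$\sum_v(c_v^2-a_v^2)\le\sum_v2c_v\sqrt{8d_{\max}}\le12|C|\sqrt{d_{\max}}.$$
Also $\sum_va_v^2\le|C|^2$. So $C$ saves at most $\frac12\sum_va_v^2+12|C|\sqrt{d_{\max}}$.

Now sum over the clusters. The out-degree $o_v$ is the sum of the values $a_v$, so $o_v^2$ is at least the sum of their squares. ∎

**Proof of Theorem 3.3.** Choose $q$ so that
$$\tau:=\Big(\frac13-\frac3q\Big)-c\Big(\frac14+\frac1q\Big)>0.$$
Take $\alpha$ from Lemma 3.7. Then take $h$ large in terms of $q$ and $\alpha$, and $t$ large in terms of all three.

Let $M=qt$ and $d=\alpha h(q-1)/2$. The matchings have $Md$ edges in total. Let $B$ be the multigraph of marked edges. Its maximum degree is at most $2d/\alpha$. We show that, with probability at least $0.97$ in each case,
$$\text{YES: }\ \mathsf{OPT}(L(B))\le\Big(\frac14+\frac1q\Big)Md^2,\qquad\text{NO: }\ \mathsf{OPT}(L(B))\ge\Big(\frac13-\frac3q\Big)Md^2.\tag{7}$$

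*Degrees.* The degree $d_v$ is a sum of $h(q-1)$ indicators of mean $\alpha/2$. They are independent in the NO case. In the YES case two of them have covariance at most $1/t$, since the marks of two edges at $v$ with distinct other ends are independent. So $\mathbf E(d_v-d)^2\le2d$ for large $t$.

With probability $0.99$ we therefore have $\sum_v(d_v-d)^2\le200Md$. By Cauchy–Schwarz,
$$\sum_v|d_v^2-d^2|=O(Md^{3/2}),\qquad W=\tfrac12Md^2\pm O(Md^{3/2}).\tag{8}$$

*Parallel edges.* Two matchings between the same parts share $\alpha^2$ edges in expectation. So, with probability $0.99$, the number of parallel edges is bounded independently of $t$. Deleting them changes $\mathsf{OPT}(L(B))$ and the sums in (8) by amounts bounded independently of $t$. We may thus treat $B$ as simple.

*The YES case.* Here $B$ is bipartite, so Lemma 3.8(a) and (8) give (7).

*The NO case.* Fix a set $U$ of $sM$ vertices. A pair of vertices from different parts is a marked edge $\frac q{q-1}\cdot\frac dM$ times in expectation. So the expected number of marked edges touching $U$ is at most $Md(s-s^2/2+1/q)$.

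Generate each matching from the first $\alpha t$ entries of two random permutations. Expose these entries and the marks one at a time. There are $3Md$ steps. Each changes the conditional expectation by at most $2$, because a transposition alters at most two edges.

By Lemma A.1, an upward deviation of $Md/q$ has probability at most $\exp(-Md/(24q^2))$. This is at most $e^{-M}$ for large $h$. By a union bound over the $2^M$ sets, with probability $0.99$ every $U$ touches at most
$$Md\,(s-s^2/2+2/q)\tag{9}$$
marked edges, where $s=|U|/M$.

Take the orientation from Lemma 3.8(b). Sort the values $\min\{o_v,d\}/d$ in decreasing order, and view them as a step function $f:[0,1]\to[0,1]$. Let $g(s)=1-s$. The out-degrees in $U$ sum to at most the number of edges touching $U$. So (9) gives
$$\int_0^s(f-g)\le2/q$$
whenever $sM$ is an integer. The same holds for all $s$, since the left side is convex between these points.

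The function $f+g$ is nonincreasing and takes values in $[0,2]$. Integrating over its level sets gives
$$\int_0^1f^2-\frac13=\int_0^1(f-g)(f+g)\le\frac4q.$$
By (8), truncating the out-degrees at $d$ reduced $\sum_vo_v^2$ by $O(Md^{3/2})$. Lemma 3.8(b) now gives
$$\mathsf{OPT}(L(B))\ge Md^2\Big(\frac12-\frac16-\frac2q-O\big((\alpha d)^{-1/2}\big)\Big).$$
This proves (7) for large $h$.

*The reduction.* Choose $M=\Theta_c(T)$ such that $Md\le n$ and $\Delta<\tau n^2/(4M)$. Let $b=\lfloor n/(Md)\rfloor\ge n/(2Md)$.

For each marked edge $uv$, its player inserts $b$ copies of the vector $e_u+e_v$. For each unmarked edge it inserts $b$ vectors on fresh coordinates, which are isolated nodes. The stream is padded with isolated nodes to length $n$.

By Lemma 2.1(a), the optimal cost is $b^2\,\mathsf{OPT}(L(B))$. Since $\tau Md^2b^2\ge\tau n^2/(4M)>\Delta$, a $(c,\Delta)$-approximation separates the two cases in (7).

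A $p$-pass algorithm with $S$ bits thus gives a protocol with $O_c(p)$ messages of $S$ bits that is correct with probability at least $0.9$ in each case. The theorem follows from Lemma 3.7. ∎

## Appendix A: Math Tools

The following facts are standard. See, for example, [BLM13].

**Lemma A.1 (Azuma's inequality).** If a martingale has $m$ steps, each of absolute value at most $a$, then it increases by at least $\lambda>0$ with probability at most $\exp(-\lambda^2/(2ma^2))$.

**Lemma A.2 (Gaussian comparison).**

(a) Let $A\subseteq\mathbb R^m$ be bounded. Let $\xi$ be a uniform sign vector and $g$ a standard Gaussian vector. Then $\mathbf E\sup_{a\in A}\xi\cdot a\le\sqrt{\pi/2}\ \mathbf E\sup_{a\in A}g\cdot a$.

(b) (Sudakov–Fernique.) Let $(X_a)$ and $(Y_a)$ be separable centered Gaussian processes with $\mathbf E(X_a-X_b)^2\le\mathbf E(Y_a-Y_b)^2$ for all $a,b$. Then $\mathbf E\sup_aX_a\le\mathbf E\sup_aY_a$.

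**Lemma A.3 (Maximal inequality).** Let $A$ be a finite set of vectors of Euclidean norm at most $r$, and let $\xi$ be a uniform sign vector. Then $\mathbf E\max_{a\in A}\xi\cdot a\le r\sqrt{2\ln|A|}$.
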